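\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\En}{\mathcal E}
\newcommand{\Bo}{\mathcal B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Correlation Errors in the Boltzmann--Grad Limit:\\[1mm]
a Short Proof of the Pulvirenti--Simonella Theorem}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}\noindent
{\bf Abstract.}
Pulvirenti and Simonella proved that, for short times, the correlation error
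of order $k$ of a dilute gas of hard spheres of diameter $\e$ is at most
$\e^{\gamma k}$ for all $k<\e^{-\alpha}$, at fixed positions and in $L^1$ of
the velocities. We give a short proof of their theorem, including its Enskog
and Boltzmann versions, under the same hypotheses and for a wider range of
exponents. A pairwise cancellation of terms takes the place of the cluster
expansions, and Galilean invariance takes the place of the geometric analysis
of recollisions.

\vspace{0.3cm}\noindent
{\bf Keywords.} Hard spheres, Boltzmann--Grad limit, size of chaos,
sign--reversing involution, Galilean invariance

\tableofcontents

\section{Introduction}

\noindent{\bf 1.1\ \ \ Lanford's theorem and the size of chaos}
\medskip

\noindent
Consider a gas of about $\e^{-2}$ hard spheres of diameter $\e$ in $\R^3$.
Lanford \cite{La75} showed that, if its rescaled correlation functions $f^\e_j$
factorize at time zero as $\e\to0$, then for a short time they converge to
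$f(t)^{\otimes j}$, where $f$ solves the Boltzmann equation. The rates obtained
in \cite{GSRT,PSS} have the form $C^j\e^\gamma$, so they are informative only
for $j=O(|\log\e|)$.

Pulvirenti and Simonella \cite{PS17} reached groups of polynomial size by
measuring a different quantity. For $K=\{1,\dots,k\}$, the \emph{correlation
error} is
\begin{equation}\label{eq:E}
E_K(t)=\sum_{A\subset K}(-1)^{k-|A|}\,f^\e_A(t)\,f_1^\e(t)^{\otimes K\setminus A},
\end{equation}
where $f^\e_A$ is the correlation function of the particles labelled by $A$.
Their main theorem states that, for short times and at fixed, separated
positions,
\begin{equation}\label{eq:intro}
\int |E_K(t)|\,dv_1\cdots dv_k\le\e^{\gamma k}\qquad\text{for all }k<\e^{-\alpha}.
\end{equation}
It also gives the same bound when the factors $f_1^\e$ in the tensor product
are replaced by the solution of the Enskog or of the Boltzmann equation. Our
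purpose is to prove this theorem by a shorter route.

\bigskip
\noindent{\bf 1.2\ \ \ Earlier work}
\medskip

\noindent
The proof in \cite{PS17} starts from Lanford's series, in which each of the $k$
particles generates a tree of collisions backwards in time. A graph expansion
is applied twice, first to the dynamical constraints between trees and then to
the exclusion at time zero. The resulting recollisions and overlaps are ordered
in time. Each of them is estimated by removing the internal recollisions of a
tree, passing to relative velocities, and bounding the volume of a tube.

Cumulant methods have since gone much further. Bodineau, Gallagher,
Saint-Raymond and Simonella \cite{BGSS23,BGSS22} obtained sharp bounds on
cumulants, leading to fluctuations and large deviations. Deng, Hani and Ma
\cite{DHM} reached long times; see \cite{BGSS26} for an exposition and
\cite{OAI} for a recent preprint on fluctuations. These works rely on cluster
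expansions, integrate the correlations over the positions, and treat the
particular initial state in which exclusion is the only source of correlation.
We know of no other proof of \eqref{eq:intro} in the setting of \cite{PS17}.
For mean field models, analogous bounds follow from closed equations for the
errors \cite{PPS}.

\bigskip
\noindent{\bf 1.3\ \ \ Strategy: a cancellation and a symmetry}
\medskip

\noindent
We leave the sum \eqref{eq:E} as it stands, and write its $2^k$ terms as
integrals over the same $k$ trees. In the term $A$, the trees of $A$ interact
and each of the others evolves alone. Suppose that a tree touches no other
tree and takes no part in the initial correlations. Moving it into or out of
$A$ then changes nothing but the sign, so such terms cancel in pairs. This is
all the combinatorics we need.

It remains to show that a contact between trees is unlikely. If the same vector
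$u$ is added to all the velocities of a tree, its whole motion, internal
recollisions included, is translated by $-\lambda u$ after a backward time
$\lambda$. The tree therefore approaches a given point only for $u$ in a small
set. The same observation, applied to a subtree, controls the internal
recollisions in the comparison with the kinetic equations.

Several ingredients come from earlier work. Flows in which only some trees
interact, the ordering of first contacts, and the idea of integrating over the
root velocity at fixed relative velocities are from \cite{PS17}. Our point
about the last idea is that it is a symmetry of the interacting flow, so that
no trajectory has to be computed. It is the analogue for velocities of the
rigid translations of trees used in \cite{BGSS23}. The square integrability of
the collision kernels and the use of ancestral lines are from \cite{PSS,PS17}.
A cancellation like ours is applied to the initial data alone in
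\cite[Appendix A]{PS17}. Its extension to the dynamics follows the classical
argument by which the depth of a decision tree bounds the degree of a Boolean
function, see \cite{BdW}. We prove all these ingredients in the form in which
we use them. Only the existence of the dynamics and the standard series
expansions of Section \ref{sec:hier} are quoted.

\bigskip
\noindent{\bf 1.4\ \ \ Plan of the paper}
\medskip

\noindent
Section \ref{sec:results} contains the hypotheses and the statements, Section
\ref{sec:hier} the series expansions, and Section \ref{sec:proof} the proofs.
The estimate on internal recollisions, which is not needed for
\eqref{eq:intro}, is proved in the Appendix.

\section{Assumptions and main results}\label{sec:results}

\subsection{The hard sphere system}

We write $z_i=(x_i,v_i)\in\R^6$ and
\[
\MM^x_j(\delta)=\{(x_1,\dots,x_j):\ |x_i-x_l|>\delta\text{ for }i\neq l\},
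\qquad \MM_j=\MM_j^x(\e)\times\R^{3j}.
\]
The spheres move freely in $\R^3$ between collisions. In a collision along the
unit vector $\omega$, the velocities $v,w$ are changed into
\begin{equation}\label{eq:coll}
v'=v+[\omega\cdot(w-v)]\,\omega,\qquad w'=w-[\omega\cdot(w-v)]\,\omega .
\end{equation}
For fixed $\omega$ this is an orthogonal map of $\R^6$. The dynamics is defined
for almost every initial configuration \cite{Ale}.

The initial state is a probability measure on $\bigcup_n\MM_n$ with symmetric
densities, so the number $\NN$ of particles is random. The rescaled correlation
functions are defined by
\[
\int\phi\,f_j^\e(t)=\e^{2j}\,\EE\sum_{i_1,\dots,i_j\ \mathrm{distinct}}
\phi\big(z_{i_1}(t),\dots,z_{i_j}(t)\big)
\]
for all test functions $\phi$, and $f^\e_{0,j}=f_j^\e(0)$. For a set $A$ of
labels we write $z_A=(z_i)_{i\in A}$, $f^\e_A=f^\e_{|A|}(z_A)$ and
$\psi^{\otimes A}=\prod_{i\in A}\psi(z_i)$. The last two quantities equal $1$
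if $A=\emptyset$.

The Enskog equation is
\[
(\partial_t+v\cdot\nabla_x)g^\e(x,v)=\int dw\,d\omega\,[\omega\cdot(w-v)]_+
\big\{g^\e(x,v')g^\e(x+\e\omega,w')-g^\e(x,v)g^\e(x-\e\omega,w)\big\},
\]
and the Boltzmann equation is the case $\e=0$. As in \cite{PS17}, $g^\e(t)$ and
$f(t)$ denote their local series solutions with a common datum $f_0$. Replacing
$f_1^\e(t)^{\otimes K\setminus A}$ in \eqref{eq:E} by
$g^\e(t)^{\otimes K\setminus A}$ or by $f(t)^{\otimes K\setminus A}$ defines
the \emph{Enskog error} $E^\En_K(t)$ and the \emph{Boltzmann error}
$E^\Bo_K(t)$. By inclusion--exclusion, these definitions are equivalent to the
representations
\begin{equation}\label{eq:rep}
f^\e_J=\sum_{L\subset J}(f_1^\e)^{\otimes J\setminus L}E_L
=\sum_{L\subset J}(g^\e)^{\otimes J\setminus L}E^\En_L
=\sum_{L\subset J}f^{\otimes J\setminus L}E^\Bo_L .
\end{equation}
We put $E^0_K=E_K(0)$. Note that $E^0_\emptyset=1$.

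\subsection{Assumptions on the initial state}

These are Hypotheses 2.1--2.3 of \cite{PS17}, where our $\rho$ is called $z$.
The constants $\rho,\beta,\alpha_0,\gamma_0$ are positive, and the inequalities
hold almost everywhere for small $\e$.

\begin{hyp}\label{h1}
There is $h\in L^1(\R^3)$, $0\le h\le\rho$, such that
$f^\e_{0,j}\le\prod_{i=1}^jh(x_i)e^{-\beta v_i^2/2}$ for all $j$.
\end{hyp}

\begin{hyp}\label{h2}
For $k<\e^{-\alpha_0}$ one has
$|E^0_K|\le\e^{\gamma_0k}\prod_{i\in K}\rho\, e^{-\beta v_i^2/2}$ on $\MM_k$.
\end{hyp}

\begin{hyp}\label{h3}
The datum $f_0$ is a probability density, and
$|f^\e_{0,1}-f_0|\le\e^{\gamma_0}\rho\, e^{-\beta v^2/2}$.
\end{hyp}

\noindent
Letting $\e\to0$ in Hypotheses \ref{h1} and \ref{h3} gives
$f_0\le h(x)e^{-\beta v^2/2}$.

\subsection{Results}

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{h1} and \ref{h2}. Let $\theta\in(0,1)$,
$\alpha\in(0,\alpha_0)$ and $\gamma>0$ satisfy
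\begin{equation}\label{eq:range}
\gamma+2\alpha<\kappa:=\min\Big(\gamma_0,\frac{1-\theta}2\Big).
\end{equation}
There are $t^*>0$, depending only on $\rho$ and $\beta$, and $\e_0>0$ such that
the following holds for $t<t^*$, $\e<\e_0$, $k<\e^{-\alpha}$ and almost every
$x_K\in\MM^x_k(\e^\theta)$.
\begin{enumerate}
\item[(i)] $\int|E_K(t)|\,dv_K\le\e^{\gamma k}$.
\item[(ii)] Under Hypothesis \ref{h3}, $\int|E^\En_K(t)|\,dv_K\le\e^{\gamma k}$.
\item[(iii)] If moreover $|f_0(x,v)-f_0(y,v)|\le\ell\,|x-y|\,e^{-\beta v^2/2}$
for some constant $\ell$, then $\int|E^\Bo_K(t)|\,dv_K\le\e^{\gamma k}$.
\end{enumerate}
\end{thm}

The statement of \cite{PS17} on the observables
$F(\varphi)=\e^2\sum_{i\le\NN}\varphi(z_i(t))$ is a consequence.

\begin{thm}\label{thm:fluct}
Assume Hypotheses \ref{h1}--\ref{h3}. Let
$\varphi_1,\varphi_2,\ldots\in C_c(\R^6)$ be a bounded sequence in $L^\infty$
and in $L^1_x(L^\infty_v)$. There is $\alpha'>0$ such that, for $t<t^*$,
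\[
\lim_{\e\to0}\ \sup_{1\le j<\e^{-\alpha'}}
\EE\prod_{i=1}^j\Big|F(\varphi_i)-\int\varphi_i\,f(t)\Big|=0 .
\]
\end{thm}

\subsubsection{Comments on the results}

\noindent(1)
Theorem \ref{thm:main} contains \cite[Theorem 2.4]{PS17}, which asserts the
existence of suitable $\theta,\alpha,\gamma$. The exponents constructed there
satisfy $\theta<1/4$, $\alpha<\alpha_0$ and
$\gamma+3\alpha<\min(\gamma_0/2,1/4)$, and are all covered by
\eqref{eq:range}. In both papers the correlation functions are defined only
almost everywhere.

\medskip\noindent(2)
Theorem \ref{thm:fluct} is \cite[Theorem 2.5]{PS17}, with the absolute value
moved inside the expectation. Since $\theta=1/2$ is now allowed, it can be
deduced from Theorem \ref{thm:main} with no estimate of $E_K$ at nearby
positions.

\medskip\noindent(3)
We have optimized neither the exponents nor $t^*$, and we make no claim about
long times.

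\section{Hierarchies}\label{sec:hier}

Fix $t>0$. From now on time runs backwards, from $t$ to $0$, and words such as
``first'' and ``after'' refer to this direction.

\subsection{The tree expansion}

A \emph{tree} $\tau$ consists of an integer $n\ge0$, a root velocity
$w_0\in\R^3$, times $t=t_0>t_1>\dots>t_n>0$ and, for $1\le r\le n$, a
progenitor $p_r\in\{0,\dots,r-1\}$, a vector $\omega_r\in S^2$ and a velocity
$w_r\in\R^3$. Its particles are the labels $0,\dots,n$. Particle $0$ is the
root, and particle $r$ exists during $[0,t_r]$. We denote by $\int d\Lambda$
the sum over $n$ and the $p_r$, together with the integral over the
$(t_r,\omega_r,w_r)$, $r\ge1$. For a family of trees, $N$ is the total number
of particles and $\HH$ is the sum of all the $w_r^2$, roots included.

Given $z_J\in\MM_j$ and trees $\tau_J$ with root velocities $v_J$, the
\emph{interacting flow} $\zeta(s)$ is built as follows. The roots start from
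$z_J$ at time $t$, and the existing particles follow the hard sphere dynamics.
At the time $t_r$ of a tree, let $(\xi,\eta)$ be the state of its particle
$p_r$. Its particle $r$ is then created in the state $(\xi+\e\omega_r,w_r)$,
and this creation carries the factor
\begin{equation}\label{eq:factor}
\omega_r\cdot(w_r-\eta).
\end{equation}
If the factor is positive, the pair is at once scattered by \eqref{eq:coll}.
For either sign, the two particles then move apart. The flow is \emph{stopped}
if the new particle is within distance $\e$ of a third one, and also in the
singular situations where the dynamics is undefined. The \emph{weight} $B$ is
zero if the flow is stopped, and is otherwise the product of all the factors
\eqref{eq:factor}. By conservation of energy, the squared velocities of the
existing particles add up to at most $\HH$, with equality at time $0$.

\begin{prop}[Lanford's series]\label{prop:series}
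Under Hypothesis \ref{h1}, for $t<t^*(\rho,\beta)$ and almost every
$z_J\in\MM_j$,
\begin{equation}\label{eq:series}
f^\e_J(z_J,t)=\int\prod_{i\in J}d\Lambda_i\ B\,f^\e_{0,N}(\zeta(0)).
\end{equation}
For almost all values of the variables with $B\ne0$, the endpoint $\zeta(0)$
avoids any prescribed null set.
\end{prop}

This is the iterated BBGKY hierarchy, which is also the starting point of
\cite{PS17}. See \cite[Theorem 1 and Corollary 2]{Si14} for a bounded vessel,
and \cite[Sections 2 and 3]{PS15} for $\R^3$ with a fixed number of particles.
One may sum over that number because of the absolute convergence given by Lemma
\ref{lem:basic} below. The last assertion reflects the fact that the map to
$\zeta(0)$ has Jacobian $\e^{2(N-j)}|B|$ \cite[Section 2.3]{PS15}. It allows us
to apply the hypotheses at $\zeta(0)$.

The series is usually written with all the creations in one chronological list,
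the $r$-th progenitor being any of the $j+r-1$ existing particles. Sorting this
list by root is a measure preserving relabelling, and gives \eqref{eq:series}.

\subsection{The Enskog and Boltzmann flows}

The \emph{Enskog flow} $\zeta^\En$ of a single tree has the same rule for
creations, but it is never stopped, and between creations the particles move
freely through each other. The \emph{Boltzmann flow} $\zeta^\Bo$ is the Enskog
flow with $\e=0$. The two flows have the same velocities and the same weight
$B^\En$, which depend neither on $\e$ nor on the position $x$ of the root.
Their positions differ by at most $n\e$. Iteration of Duhamel's formula gives
the series solutions (see \cite{La75,PS15})
\begin{equation}\label{eq:kinetic}
g^\e(t)=\int d\Lambda\,B^\En f_0^{\otimes N}(\zeta^\En(0)),\qquad
f(t)=\int d\Lambda\,B^\En f_0^{\otimes N}(\zeta^\Bo(0)).
\end{equation}
The values of $f_0$ on a null set do not matter here either. Indeed the final
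velocities are a piecewise orthogonal function of the $w_r$, and the final
positions are translates of $x$.

\subsection{Mixed flows}

Fix $x_K\in\MM_k^x(\e)$ and $k$ trees $\tau_K$. For $A\subset K$, the
\emph{mixed flow} $\zeta^A$ is the superposition of the interacting flow of the
family $\tau_A$ and of the interacting flows of the single trees $\tau_i$,
$i\notin A$. We call $A$ \emph{admissible} if none of these flows is stopped,
and denote by $B^A$ the product of their weights. Let $S(A)$ be the set of
particles of the trees in $A$. Inserting \eqref{eq:series} in every factor of
\eqref{eq:E}, we get
\begin{equation}\label{eq:Emixed}
E_K(t)=\int\prod_{i\in K}d\Lambda_i\sum_{A\ \mathrm{admissible}}(-1)^{k-|A|}B^A\Phi^A,
\qquad
\Phi^A=f^\e_{0,S(A)}\prod_{i\notin A}f^\e_{0,S(i)},
\end{equation}
where $\Phi^A$ is evaluated at $\zeta^A(0)$.

Two particles are \emph{in contact} if their distance is at most $\e$, and two
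trees are in contact if a particle of one is in contact with a particle of the
other. Collisions and forbidden creations involve only particles in contact.
This gives the following property.

\medskip\noindent
{\bf Locality.} \emph{If two groups of trees have no contact during $[s,t]$,
then switching their mutual interaction on or off does not change the flow on
$[s,t]$.}

\section{Proof}\label{sec:proof}

The letter $C$ denotes constants depending only on $\rho$ and $\beta$. We take
$t<t^*$, with $t^*$ small enough for the finitely many geometric series
$\sum_n(Ct)^n$ below to converge uniformly.

\subsection{Basic estimates}

On the space of trees we introduce the measure
\[
d\mu=(2\rho)^Ne^{-\beta\HH/2}\,dw_0\,d\Lambda .
\]
The product $\mu_k=\mu^{\otimes k}$ has a density of the same form. Conditionally
on the other variables, the velocities $w_r$ are independent
\emph{Maxwellian} vectors, that is, they have density proportional to
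$e^{-\beta w^2/2}$.

\begin{lem}\label{lem:basic}
For all $k$, $x_K$ and $A\subset K$,
\[
\int e^{N+\beta\HH/4}\,d\mu_k\le C^k,\qquad
\int(B^A)^2\,d\mu_k\le C^k,\qquad \int(B^\En)^2\,d\mu\le C .
\]
\end{lem}

\begin{proof}
For one tree, the $n!$ choices of progenitors compensate the volume $t^n/n!$ of
the set of times. So the first integral is at most $(\sum_nC^{n+1}t^n)^k$.

For the second, list the $n=N-k$ creations of the whole family chronologically.
The velocities just before the $r$-th creation depend only on the first $r-1$
choices of progenitor, and their squares add up to at most $\HH$. Hence the
square of the $r$-th factor \eqref{eq:factor}, summed over the $r$-th
progenitor, is at most $2Nw_r^2+2\HH$. We sum from the last creation to the
first and use the inequality of arithmetic and geometric means. For $n\geq1$,
\[
\sum_{\mathrm{progenitors}}(B^A)^2\le\prod_{r=1}^n(2Nw_r^2+2\HH)
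\le\Big(\frac{4N\HH}{n}\Big)^n\le\Big(\frac{16N}\beta\Big)^ne^{\beta\HH/4}.
\]
The remaining integrations give at most $C^Nt^nN^n/n!\le(eC)^{k+n}t^n$, which
we sum over $n$. The same proof applies to $B^\En$.
\end{proof}

We need a single cutoff. Fix $a\in(\alpha,\alpha_0)$ with $\gamma+2a<\kappa$,
and set
\[
\delta=\e^\theta,\qquad M=\e^{-a},\qquad \nu=M^3\e^{2\kappa},\qquad
\GG=\{N\le M,\ \HH\le M\}.
\]
The definition of $\kappa$ gives
\begin{equation}\label{eq:nu}
\e^{2\gamma_0}\le\nu,\qquad M^3\e\le M^3\e/\delta\le\nu\le1 .
\end{equation}
Let $1\le k<\e^{-\alpha}$, so that $k|\log\e|=o(M)$. Lemma \ref{lem:basic}
implies, for small $\e$,
\begin{equation}\label{eq:tail}
\mu_k(\GG^c)\le C^ke^{-\min(1,\beta/4)M}\le\e^k\le\nu^k .
\end{equation}

\subsection{Step 1: Cancellation of the isolated trees}

Let $A$ be admissible. A tree is \emph{isolated} in $\zeta^A$ if, during
$[0,t]$, it has no contact with any other tree of $K$, whether in $A$ or not.
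Let $I(A)$ be the set of isolated trees.

\begin{lem}\label{lem:cancel}
For almost every $x_K$ and $\tau_K\in\GG$, with sums over admissible sets,
\[
\Big|\sum_A(-1)^{|A|}B^A\Phi^A\Big|\le
(2\rho)^Ne^{-\beta\HH/2}\sum_A|B^A|\,\e^{\gamma_0|I(A)|}.
\]
\end{lem}

\begin{proof}
Expand each factor of $\Phi^A$ by \eqref{eq:rep} at time zero:
\[
\Phi^A=\sum_{L\subset S(K)}\Phi^A_L,\qquad
\Phi^A_L=(f^\e_{0,1})^{\otimes S(K)\setminus L}\,E^0_{L\cap S(A)}
\prod_{i\notin A}E^0_{L\cap S(i)} .
\]
Each $E^0$ is evaluated on particles of a single interacting flow, which do not
overlap. Since $N\le M<\e^{-\alpha_0}$, Hypotheses \ref{h1} and \ref{h2} give
\begin{equation}\label{eq:PhiL}
|\Phi^A_L|\le\e^{\gamma_0|L|}\rho^Ne^{-\beta\HH/2}.
\end{equation}

Fix $L$, and consider the admissible sets $A$ for which some $i\in I(A)$
satisfies $L\cap S(i)=\emptyset$. Take the smallest such $i$, and let $A'$ be
the symmetric difference of $A$ and $\{i\}$. By locality, $A'$ is admissible
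and $\zeta^{A'}=\zeta^A$. Thus $B^{A'}=B^A$ and $I(A')=I(A)$, and the latter
shows that $A\mapsto A'$ is an involution. Moreover $\Phi^{A'}_L=\Phi^A_L$,
because $L\cap S(A')=L\cap S(A)$ and $E^0_{L\cap S(i)}=1$. As $|A'|=|A|\pm1$,
these terms cancel in pairs.

In every remaining term, $L$ meets all the isolated trees, so that
$|L|\ge|I(A)|$. We apply \eqref{eq:PhiL} and sum over the $2^N$ sets $L$.
\end{proof}

The trees which are not isolated are controlled by the next estimate, which is
proved in Steps 2 and 3.

\begin{prop}\label{prop:many}
For small $\e$, $x_K\in\MM^x_k(\delta)$, $A\subset K$ and $0\le q\le k$,
\[
\mu_k\big\{\tau_K\in\GG:\ A\text{ is admissible and }|I(A)|=k-q\big\}
\le C^k\,k!\,\nu^q .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
In \eqref{eq:Emixed} we use Lemma \ref{lem:cancel} on $\GG$ and Hypothesis
\ref{h1} on $\GG^c$:
\[
\int|E_K(t)|\,dv_K\le\sum_{A\subset K}\int_{\{A\ \mathrm{admissible}\}}|B^A|
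\big(\one_\GG\,\e^{\gamma_0|I(A)|}+\one_{\GG^c}\big)\,d\mu_k .
\]
By the Cauchy--Schwarz inequality, Lemma \ref{lem:basic}, Proposition
\ref{prop:many} and \eqref{eq:tail}, this is at most
\[
C^k\Big(k!\sum_{q=0}^k\e^{2\gamma_0(k-q)}\nu^q+\nu^k\Big)^{1/2}.
\]
Since $\e^{2\gamma_0}\le\nu$ and $k!\le M^k$, we obtain
\begin{equation}\label{eq:final}
\int|E_K(t)|\,dv_K\le C^k(M\nu)^{k/2}=(C\e^{\kappa-2a})^k .
\end{equation}
This proves (i) for small $\e$, because $\kappa-2a>\gamma$.
\end{proof}

\subsection{Step 2: Ordering of the first contacts}

We deduce Proposition \ref{prop:many} from a statement about one tree.

\begin{lem}\label{lem:one}
Let $x,y\in\R^3$, $R>0$ and $0<\lambda\le t$. Consider the trees whose
interacting flow, started from $x$, reaches the time $t-\lambda$ and has at
that time a particle within distance $R$ of $y$. Their $\mu$-measure is at most
$C(R/\lambda)^3$.
\end{lem}

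The \emph{line} of a particle consists of the particle, its progenitor, the
progenitor of the latter, and so on up to the root. Its \emph{ancestor at time
$s$} is the member of the line with the largest label among those existing at
time $s$. On $\GG$ all speeds are at most $M$, and each line involves at most
$M-1$ jumps of length $\e$. Hence, on $\GG$ and for any of our flows,
\begin{equation}\label{eq:anc}
\begin{array}{c}
\text{if two particles are in contact at time $s$, their ancestors at time $s'\in[s,t]$}\\
\text{are within distance }2M(\e+s'-s).
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Put $m_0=\delta/(4M\e)$, which is at least $2$ for small $\e$. For
$P\subset K$ and $i\notin P$, consider two flows: that of the tree $i$ alone,
and the mixed flow of the family $\tau_P$ alone, with interacting set
$A\cap P$. Let $\OO(P,i)$ be the following event:
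\begin{quote}
the family $\tau_P$ has at most $M$ particles and, for some integer $m\ge m_0$,
both flows reach the time $t-m\e\geq 0$, at which a particle of one is within
distance $4M\e$ of a particle of the other.
\end{quote}
This event depends only on $\tau_P$ and $\tau_i$. For every fixed $\tau_P$,
Lemma \ref{lem:one} and \eqref{eq:nu} give
\begin{equation}\label{eq:O}
\mu\{\tau_i:\ \OO(P,i)\}\le CM\sum_{m\ge m_0}\Big(\frac{4M}m\Big)^3
\le CM^6\Big(\frac\e\delta\Big)^2\le C\nu^2 .
\end{equation}

Given an ordering of $K$, let $P_i$ be the set of predecessors of $i$. We claim
that, for each $\tau_K$ in the set to be estimated, \emph{there is an ordering
such that $\OO(P_i,i)$ holds for at least $q/2$ indices $i$}.

If $i$ is not isolated in $\zeta^A$, let $s_i$ be the largest time at which it
is in contact with another tree, and choose one such tree $i'$. Then $s_i<t$
and $s_{i'}\ge s_i$. If $i$ is isolated, put $s_i=-\infty$. Order $K$ by
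decreasing $s_i$, breaking ties either always by increasing label or always by
decreasing label. Each non-isolated $i$ is preceded by its partner $i'$ in at
least one of these two orderings. In one of them, therefore, $i'\in P_i$ for at
least $q/2$ indices $i$.

For such an $i$, define $m$ by $t-(m+1)\e\le s_i<t-m\e$. Applying
\eqref{eq:anc} with $s'=t$ gives $\delta<2M(m+2)\e$, whence $m>2m_0-2\ge m_0$.
Applying it with $s'=t-m\e$ shows that, at this time, a particle of $i$ is
within distance $4M\e$ of a particle of $i'$. Finally, every $l\notin P_i$ has
$s_l\le s_i$, and so has no contact with another tree during $[t-m\e,t]$. By
locality, on this interval the tree $i$ moves as if it were alone, and so does
the family $\tau_{P_i}$. Thus $\OO(P_i,i)$ holds, and the claim is proved.

Now fix an ordering and a set $D\subset K$ with $|D|\ge q/2$. Integrating the
trees from the last to the first, by \eqref{eq:O} for those in $D$ and by the
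finiteness of $\mu$ for the others, we find
\[
\int\prod_{i\in D}\one_{\OO(P_i,i)}\,d\mu_k\le C^k\nu^{2|D|}\le C^k\nu^q .
\]
There are at most $k!\,2^k$ choices of the ordering and of $D$.
\end{proof}

\subsection{Step 3: Estimate of a single contact}

\begin{lem}\label{lem:boost}
Let $w_1,\dots,w_l$ be independent Maxwellian vectors and let $\lambda,R>0$.
Let $Y$ be a measurable $\R^3$-valued function, whose domain is invariant under
adding the same vector to all the $w_i$, and such that
\[
Y(w_1+u,\dots,w_l+u)=Y(w_1,\dots,w_l)-\lambda u\qquad(u\in\R^3).
\]
Then the probability that $Y$ is defined and $|Y|\le R$ is at most
$Cl^{3/2}(R/\lambda)^3$.
\end{lem}

\begin{proof}
The mean $\bar w$ of the $w_i$ is independent of the differences $w_i-\bar w$,
and its density is bounded by $(\beta l/2\pi)^{3/2}$. Given the differences,
the condition $|Y|\le R$ confines $\bar w$ to a ball of radius $R/\lambda$.
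\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Fix all the variables of the tree except its velocities, and add $u$ to
$w_0,\dots,w_n$. The rules of the interacting flow involve only relative
positions and relative velocities. The same collisions therefore take place at
the same times, the flow is stopped at the same time if at all, and every
position at time $t-\lambda$ is translated by $-\lambda u$. Apply Lemma
\ref{lem:boost} to the position of each particle relative to $y$. The required
measure is at most $C(R/\lambda)^3\int N^{5/2}d\mu$, and Lemma \ref{lem:basic}
bounds the integral.
\end{proof}

The proof of Theorem \ref{thm:main} (i) is now complete.

\subsection{Completion of the proof of Theorem \ref{thm:main}}

Writing $f_1^\e=g^\e+(f_1^\e-g^\e)$ or $f_1^\e=f+(f_1^\e-f)$ in \eqref{eq:rep},
we find
\[
E^\En_K=\sum_{Q\subset K}(f_1^\e-g^\e)^{\otimes Q}E_{K\setminus Q},\qquad
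E^\Bo_K=\sum_{Q\subset K}(f_1^\e-f)^{\otimes Q}E_{K\setminus Q}.
\]
We shall prove that, for almost every $x$ and under the assumptions of (ii) and
(iii) respectively,
\begin{equation}\label{eq:onepoint}
\int|f_1^\e(t)-g^\e(t)|\,dv\le C\sqrt\nu,\qquad
\int|g^\e(t)-f(t)|\,dv\le C\ell\e .
\end{equation}
For small $\e$ both bounds are at most $C\e^{\kappa-2a}$. Together with
\eqref{eq:final}, they bound the integrals in (ii) and (iii) by
$(C\e^{\kappa-2a})^k\le\e^{\gamma k}$, as required.

\subsubsection{The Enskog error}

Let $\RR$ be the set of trees for which two particles of the Enskog flow are in
contact at some time. The contact of a particle with its progenitor at the
instant of its creation is not counted. The following lemma is proved in the
Appendix.

\begin{lem}\label{lem:int}
$\mu(\RR\cap\GG)\le CM^3\e$.
\end{lem}

Outside $\RR$ the interacting and Enskog flows coincide almost everywhere. On
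$\GG\setminus\RR$, formula \eqref{eq:rep} and the three hypotheses give, at
their common endpoint,
\[
|f^\e_{0,N}-f_0^{\otimes N}|\le|f^\e_{0,N}-(f^\e_{0,1})^{\otimes N}|
+|(f^\e_{0,1})^{\otimes N}-f_0^{\otimes N}|
\le(2^N+N)\,\e^{\gamma_0}\rho^Ne^{-\beta\HH/2}.
\]
Elsewhere we bound each of the two data by $\rho^Ne^{-\beta\HH/2}$. Comparing
\eqref{eq:series} with \eqref{eq:kinetic}, we get
\[
\int|f_1^\e(t)-g^\e(t)|\,dv\le\int(|B|+|B^\En|)
\big(2\e^{\gamma_0}+\one_{\RR\cap\GG}+\one_{\GG^c}\big)\,d\mu\le C\sqrt\nu,
\]
by the Cauchy--Schwarz inequality, Lemmas \ref{lem:basic} and \ref{lem:int},
\eqref{eq:nu} and \eqref{eq:tail}.

\subsubsection{The Boltzmann error}

The endpoints $\zeta^\En(0)$ and $\zeta^\Bo(0)$ have the same velocities, and
each of their $N$ positions differs by at most $(N-1)\e$. Changing one factor
at a time,
\[
|f_0^{\otimes N}(\zeta^\En(0))-f_0^{\otimes N}(\zeta^\Bo(0))|
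\le N(N-1)\,\ell\e\,\rho^{N-1}e^{-\beta\HH/2}.
\]
Since $N(N-1)\le2^N$, the second integral in \eqref{eq:onepoint} is at most
$(\ell\e/\rho)\int|B^\En|\,d\mu\le C\ell\e$. This proves \eqref{eq:onepoint}
and Theorem \ref{thm:main}. \qed

\subsection{High order fluctuations: proof of Theorem \ref{thm:fluct}}

We use Theorem \ref{thm:main} with $\theta=1/2$, so that $\delta=\e^{1/2}$ and
$\alpha<1/8$. Let $0<\alpha'<\alpha$ and, for small $\e$, choose an even
integer $l$ with $\e^{-\alpha'}\le l<\e^{-\alpha}$. Write
$\|X\|_l=(\EE|X|^l)^{1/l}$. By H\"older's inequality it is enough to show that
$\|F(\varphi)-\int\varphi f(t)\|_l\to0$, uniformly over the $\varphi$ whose two
norms are at most $1$. In this subsection $C$ may also depend on $\|h\|_{L^1}$.

\medskip\noindent
\emph{The mean.} By Theorem \ref{thm:main} (ii) with $k=1$,
\[
\Big|\EE F(\varphi)-\int\varphi f(t)\Big|\le\e^\gamma+\|g^\e(t)-f(t)\|_{L^1(\R^6)}.
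\]
For almost every tree,
$\int dx\,|f_0^{\otimes N}(\zeta^\En(0))-f_0^{\otimes N}(\zeta^\Bo(0))|$ tends
to zero by continuity of translations in $L^1$, and it is at most
$2\|h\|_{L^1}\rho^{N-1}e^{-\beta\HH/2}$. By \eqref{eq:kinetic} and dominated
convergence, $\|g^\e(t)-f(t)\|_{L^1}\to0$.

\medskip\noindent
\emph{The deviation from the mean.} Tile $\R^3$ by a grid of half-open cubes
$\Delta$ of side $\delta$, and divide them into eight classes by the parities
of their coordinates. Points in distinct cubes of one class are more than
$\delta$ apart. With sums over one class, put
\[
X_\Delta=F(\varphi\one_\Delta)-\EE F(\varphi\one_\Delta),\qquad
X=\sum_\Delta X_\Delta,\qquad V=\Big(\sum_\Delta X_\Delta^2\Big)^{1/2}.
\]
We have to show that $\|X\|_l\to0$. Let $U$ be the sum of
$X_{\Delta_1}\cdots X_{\Delta_l}$ over all $l$-tuples of distinct cubes of the
class. For such a tuple, expanding the product and using \eqref{eq:E} gives
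\[
\EE\,X_{\Delta_1}\cdots X_{\Delta_l}
=\int_{\Delta_1\times\dots\times\Delta_l}dx\int dv\,
\varphi^{\otimes l}E_{\{1,\dots,l\}}(t).
\]
Hence $|\EE U|\le\e^{\gamma l}$ by Theorem \ref{thm:main} (i).

The indicator that the cubes are distinct is the determinant of the matrix
$(\one_{\Delta_i=\Delta_j})_{i,j}$. Expanding it yields the classical identity
\[
U=\sum_{\sigma}\operatorname{sgn}(\sigma)
\prod_{c\ \text{cycle of }\sigma}\ \sum_\Delta X_\Delta^{|c|},
\]
where $\sigma$ runs over the permutations of $l$ elements. The identity
permutation contributes $X^l$. At most $l^m$ permutations move exactly $m\ge2$
elements, and each contributes at most $|X|^{l-m}V^m$ in modulus. Therefore
$|U-X^l|\le\frac12\max(|X|,2lV)^l$. Since $l$ is even,
\begin{equation}\label{eq:X}
X^l\le2U+(2lV)^l .
\end{equation}

By exclusion, a cube contains at most $C(\delta/\e)^3$ particles. Thus
$|X_\Delta|\le C\e^{1/2}$, and $V^2\le C\e^{1/2}\,\e^2(\NN+\EE\NN)$. Hypothesis
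\ref{h1} gives $\EE(1+\e^2)^\NN=\sum_j\frac1{j!}\int f^\e_{0,j}\le C$, so that
$\|\e^2\NN\|_l\le Cl$ and $\|V\|_l\le C\e^{1/4}l^{1/2}$. Taking expectations in
\eqref{eq:X}, we conclude that
\[
\|X\|_l\le2\e^\gamma+Cl^{3/2}\e^{1/4}\le2\e^\gamma+C\e^{1/16}.
\]
This proves Theorem \ref{thm:fluct}. \qed

\section*{Appendix: Internal recollisions}
\addcontentsline{toc}{section}{Appendix: Internal recollisions}

\begin{proof}[Proof of Lemma \ref{lem:int}]
We discard the null set on which $B^\En=0$. Let $\tau\in\RR\cap\GG$, and take
two particles in contact at a time $s$, as in the definition of $\RR$. Let
$r\ge1$ be the smallest label belonging to exactly one of their two lines.
Their ancestors at time $t_r$ are then $r$ and $p_r$. Some creation takes place
in $[s,t_r)$, since otherwise the two particles would be $r$ and $p_r$
themselves, which move freely and apart after $t_r$. Hence $r<n$ and
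$s\le t_{r+1}$.

Define $m\ge0$ by $t_r-(m+1)\e\le s<t_r-m\e$. Using \eqref{eq:anc}, we obtain:
\begin{enumerate}
\item[(a)] $t_r-t_{r+1}\le(m+1)\e$;
\item[(b)] at time $t_r-m\e$, two particles whose ancestors at time $t_r$ are
$r$ and $p_r$ lie within distance $4M\e$.
\end{enumerate}
Fix $n$, $r$ and $m$. Condition (a) involves only the times, and confines them
to a set of volume at most $(m+1)\e\,t^{n-1}/(n-1)!$. Its $\mu$-measure is thus
at most $C^nt^{n-1}(m+1)\e$.

To estimate (b), let $m\ge1$ and fix all the variables except the velocities.
Prescribe in advance, at each creation, whether or not \eqref{eq:coll} is
applied. This gives $2^n$ flows, each defined for all velocities, and the
Enskog flow is always one of them. Fix one prescription. The velocities
$w_0',\dots,w_r'$ of the particles just after the $r$-th creation, scattering
included, are an orthogonal linear function of $w_0,\dots,w_r$. So
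$w'_0,\dots,w_r',w_{r+1},\dots,w_n$ are again independent Maxwellian vectors.

Choose a pair of particles with ancestors $r$ and $p_r$ at time $t_r$, and let
$Y$ be the position of the first relative to the second at time $t_r-m\e$. It
equals $\e\omega_r$ plus the difference of the displacements along the two
lines after $t_r$. The first displacement depends only on $w_r'$ and on the
velocities $w_l$, $l>r$, of the particles whose line contains $r$. The second
does not depend on these variables. Adding $u$ to all of them changes $Y$ by
$-m\e u$. We apply Lemma \ref{lem:boost} with the other variables fixed, and
sum over pairs and prescriptions. The conditional probability of (b) is at most
\[
2^nN^2\cdot CN^{3/2}(4M/m)^3\le C^nM^3(m+1)^{-3}.
\]
The last bound holds trivially for $m=0$ as well. Summing over $n$, $r$ and
$m$,
\[
\mu(\RR\cap\GG)\le M^3\e\sum_{n\ge2}nC^nt^{n-1}\sum_{m\ge0}(m+1)^{-2}\le CM^3\e .
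\qedhere
\]
\end{proof}

\end{document}
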